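\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\btdis}{\bar t_{\mathrm{dis}}}
\newcommand{\btmix}{\bar t_{\mathrm{mix}}}
\newcommand{\Deff}{D_{\mathrm{eff}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Mixing times of planar periodic flows]{Sharp mixing and dissipation times for planar periodic flows}
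\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Zhou gave an upper bound for the mixing time of a diffusion in a particular cellular flow. We treat every smooth, steady, mean-zero, incompressible flow of period $\eps$ on the two-dimensional torus. For diffusivity $\kappa$, we show that the dissipation time differs from that of the homogenized equation by at most $C\eps^2/\kappa$, and that the square roots of the two mixing times differ by at most $C\eps/\sqrt\kappa$. The constant $C$ is absolute. For cellular flows of amplitude $A$ it follows that both times are comparable to $\eps^2/\kappa+1/(\kappa+\sqrt{\kappa A})$ for all values of the parameters, with no logarithmic correction and with no cutoff or symmetry assumption.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible flow can greatly shorten the time that a diffusing scalar needs to become uniform. This effect is called enhanced dissipation~\cite{CKRZ}, and one of its uses is to prevent blow-up in nonlinear equations~\cite{IXZ}. A fine, fast array of vortices is among the simplest flows that produce it.

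Two time scales are visible in such a flow. One is the time needed to diffuse across a single cell. The other is the relaxation time of the homogenized equation. Iyer and Zhou~\cite{IZ} predicted that the mixing time is of the order of their sum. They proved the upper bound for one explicit flow, up to a logarithm in an intermediate range of amplitudes.

We prove this prediction in full, and show that it does not depend on the cellular structure. For any planar periodic flow of mean zero, the homogenized equation gives the correct mixing and dissipation times, leading constants included, as soon as these exceed the cell diffusion time by a large factor. The error bounds do not involve the strength or the geometry of the flow.

\section{Main Results}

On $\T^2=\R^2/\Z^2$ consider
\begin{equation}\label{e:ad}
\partial_t\phi=u\cdot\nabla\phi+\frac\kappa2\Delta\phi .
\end{equation}
Throughout, $\kappa>0$, $1/\eps$ is a positive integer, and $u$ is smooth, time independent, divergence free, of mean zero, and $\eps$-periodic in each variable.

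We use the definitions of~\cite{IZ}. The \emph{dissipation time} $\tdis$ is the first time at which the solution operator has norm at most $1/2$ on mean-zero functions in $L^2$. If $\rho_t(x,y)$ is the fundamental solution, the \emph{mixing time} is
\[
\tmix=\inf\{t: d(t)<\tfrac12\},\qquad d(t)=\sup_x\|\rho_t(x,\cdot)-1\|_{L^1}.
\]
One always has $\tdis\le3\tmix$, see~\cite[Lemma 4.1]{IZ}.

The \emph{effective diffusivity} is the symmetric matrix given by $p\cdot\Deff\, p=\kappa\int_{\T^2}|p+\nabla\chi|^2$, where $\frac\kappa2\Delta\chi+u\cdot(p+\nabla\chi)=0$. Let $\btdis$ and $\btmix$ be the dissipation and mixing times of the homogenized equation $\partial_t\bar\phi=\frac12\nabla\cdot\Deff\nabla\bar\phi$ on $\T^2$. Then
\[
\btdis=\frac{\ln2}{2\pi^2D_*},\qquad\text{where }D_*=\min_{m\in\Z^2\setminus\{0\}}m\cdot\Deff\,m,
\]
and $\btmix$ is comparable to $1/D_*$ with absolute constants (Lemma~\ref{l:hom}).

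\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for all $u,\eps,\kappa$ as above,
\begin{equation}\label{e:main}
|\tdis-\btdis|\le\frac{C\eps^2}{\kappa},\qquad
\bigl|\sqrt{\tmix}-\sqrt{\btmix}\,\bigr|\le\frac{C\eps}{\sqrt\kappa}.
\end{equation}
If $u(-x)=-u(x)$, then also $|\tmix-\btmix|\le C\eps^2/\kappa$.
\end{theorem}

When the shape of the flow is fixed, this determines the order of both times.

\begin{corollary}\label{c:profile}
Let $\psi$ be smooth, $\Z^2$-periodic and nonconstant, and let $u=A\nabla^\perp[\psi(x/\eps)]$. There is $c_\psi>0$ such that, for all $A\ge0$ and all $\eps,\kappa$,
\[
c_\psi\Bigl(\frac{\eps^2}\kappa+\frac1{D_*}\Bigr)\le\tdis\le3\tmix\le C\Bigl(\frac{\eps^2}\kappa+\frac1{D_*}\Bigr).
\]
\end{corollary}

Call a smooth $\Z^2$-periodic function $H$ \emph{cellular} if the components of $\{H\ne0\}\subset\R^2$ have uniformly bounded diameter, and $\{H=0\}$ contains finitely many critical points per period. The standard example is $H_0=\sin2\pi x_1\sin2\pi x_2$.

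\begin{corollary}\label{c:cell}
Let $H$ be cellular. Let $\xi$ be smooth, $\Z^2$-periodic and equal to $1$ near $\{H=0\}$; the choice $\xi\equiv1$ is allowed. If $u=A\nabla^\perp[(\xi H)(x/\eps)]$, then for all $A\ge0$ and all $\eps,\kappa$,
\begin{equation}\label{e:cell}
\tdis\asymp\tmix\asymp\frac{\eps^2}{\kappa}+\frac1{\kappa+\sqrt{\kappa A}},
\end{equation}
with constants that depend only on $H$ and $\xi$.
\end{corollary}

Suppose that $H=H_0$ and that $\xi$ is a function of $H_0$. Then $u$ is odd, and $\Deff$ is a scalar because $u$ is invariant under a quarter turn about a cell center. In this case Theorem~\ref{t:main} reads
\[
\tdis=\frac{\ln2}{2\pi^2\Deff}+O\Bigl(\frac{\eps^2}\kappa\Bigr),\qquad
\tmix=\frac{t_B}{\Deff}+O\Bigl(\frac{\eps^2}\kappa\Bigr),
\]
where $t_B$ is the mixing time of standard Brownian motion on $\T^2$. Letting $A\to\infty$ in~\eqref{e:cell} shows that the right sides in Theorem~\ref{t:main} are optimal up to the value of $C$. The theorem is false in three dimensions (Remark~\ref{r:3d}).

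We do not know whether the additive bound for $\tmix$ holds for flows that are not odd. We also do not treat flows of nonzero mean, or identify the leading constant in~\eqref{e:cell} when $A\gtrsim\kappa/\eps^4$.

\subsection{Earlier work}
The closest result is~\cite[Theorem 2.1]{IZ}. It concerns $H_0$ with a cutoff $\xi$ that stops the flow in the core of each cell, and it assumes $\eps^2\ll\kappa$ and $A\gg\kappa/\eps^2$. Its conclusion is
\[
\tmix\le\frac C{\sqrt{\kappa A}}\ \text{ if }A\le\frac\kappa{\eps^4},\qquad
\tmix\le C\Bigl(\frac{\eps^2}\kappa+\frac{\ln^2(A/\kappa)}{\eps^2A}\Bigr)\ \text{ if }A\ge\frac\kappa{\eps^4}.
\]
The proof is a coupling that uses both the stagnant cores and the reflection symmetries. The logarithm is attributed there to the slow passage near saddle points. Corollary~\ref{c:cell} shows that it is absent from the mixing time.

Before that, Iyer, Xu and Zlato\v s~\cite{IXZ} bounded the dissipation time of suitably rescaled symmetric flows by a small negative power of the effective diffusivity. Limits on dissipation enhancement by Hamiltonian flows, including the standard cellular flow, were obtained in~\cite{BCZM}. The survey~\cite{CCIM} cites that work for a lower bound on $\tdis$ matching the first estimate above. The transition at $A\approx\kappa/\eps^4$ was studied for Dirichlet eigenvalues and exit times in~\cite{IKNR}, and for trajectories in~\cite{HKP}. The law $\Deff\asymp\sqrt{\kappa A}$ is classical~\cite{FP,Heinze,Koralov}.

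Comparisons with the effective diffusivity that are uniform over all planar periodic flows were proved for front speeds by Ryzhik and Zlato\v s~\cite{RZ,Zlatos}. Theorem~\ref{t:main} is a result of the same kind for mixing times.

\subsection{The main idea behind the proof}
We split $L^2$ into Bloch spaces. A slowly decaying Bloch wave is close to a constant on the boundary of some period cell. Its argument is then a test function for the cell problem, and this bounds the decay rate from below in terms of $\Deff$. Together with a perturbation argument in harmonic coordinates, this gives the dissipation time.

The mixing time is harder. The general passage from $L^2$ to total variation in~\cite{IZ} costs a factor as large as $\ln(1/\eps)$. To avoid this loss we use the smallest nonzero singular value $\gamma$ of the rescaled generator on one cell. This quantity governs the convergence of time averages~\cite{Chatterjee}, and it enters in two opposite ways.

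First, Bloch waves that decay at a rate below $c\gamma^{1/3}$ have nearly constant modulus, and a pigeonhole argument shows that there are few of them. Second, a function that nearly attains $\gamma$ produces either a barrier to transport or a region that traps the particle for a time $c/\gamma$. In both cases the law of the particle spreads out, up to an exponentially small mass, with a loss that is polynomial in $\gamma$. The remaining waves decay like $\exp(-c\gamma^{1/3}t)$, which absorbs this loss whatever the value of $\gamma$.

\subsection*{Plan of this paper}
Section~\ref{s:proof} reduces the main results to six lemmas. Section~\ref{s:corr} contains estimates on the correctors. Sections~\ref{s:low} and~\ref{s:count} deal with the Bloch waves, and Section~\ref{s:spread} with the spreading estimate. Section~\ref{s:hom} proves two facts about the homogenized equation.

\section{Proof of the Main Results (Theorem~\ref{t:main} and its corollaries)}\label{s:proof}

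\subsection{Notation}
We measure length in units of $\eps$ and time in units of $2\eps^2/\kappa$. With $N=1/\eps$, equation~\eqref{e:ad} becomes $\partial_t\phi=L\phi$ on $\T^2_N=\R^2/N\Z^2$, where
\[
L=\Delta+b\cdot\nabla,\qquad b(x)=\frac{2\eps}\kappa u(\eps x).
\]
From now on \emph{periodic} means $\Z^2$-periodic, $Y=[0,1]^2$, and $\|\cdot\|_r$ is the $L^r$ norm for the normalized measure on $\T_N^2$. When $|f|$ is periodic this is the norm of $L^r(Y)$. Densities on $\T_N^2$ refer to the normalized measure. Constants $c,C>0$ are absolute unless we say otherwise.

Let $P_t=e^{tL}$. Let $X$ solve $dX=b(X)\,dt+\sqrt2\,dW$ in $\R^2$, and let $\Gamma_t(x,y)$ be its transition density. The drift does not appear in the energy identity, so Nash's argument gives the standard drift independent bounds (see~\cite{Nash,CKRZ})
\begin{equation}\label{e:nash}
\Gamma_t\le\frac Ct,\qquad \|P_t\varphi\|_\infty\le C(1+t^{-1/2})\|\varphi\|_2,\qquad\|P_1\varphi\|_\infty\le C\|\varphi\|_1
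\end{equation}
for periodic $\varphi$. If $\varphi$ also has mean zero, then $\|P_t\varphi\|_2\le e^{-4\pi^2t}\|\varphi\|_2$. Set
\[
\gamma=\inf\{\|Lh\|_2: h\text{ smooth, real, periodic, of mean zero},\ \|h\|_2=1\}\ge4\pi^2 .
\]
Thus $L^{-1}$ has norm $1/\gamma$ on periodic mean-zero functions in $L^2$.

Let $\chi$ be the periodic mean-zero vector field for which $\Phi(x)=x+\chi(x)$ solves $L\Phi=0$. Write $\Phi_p=p\cdot\Phi$ and $\chi_p=p\cdot\chi$. With $D=\Deff/\kappa$, put
\[
Q(p)=p\cdot Dp=\|\nabla\Phi_p\|_2^2\ge|p|^2,\qquad |p|_D=|D^{1/2}p|,\qquad |x|_*=|D^{-1/2}x|.
\]
Let $\cL=\frac{2\pi}N\Z^2$ and
\[
q_*=\min_{p\in\cL\setminus\{0\}}Q(p),\qquad T=1+\frac1{q_*},\qquad q(k)=\min_{p\in k+2\pi\Z^2}Q(p).
\]
The points of $\cL$ are $\sqrt{q_*}$-separated in $|\cdot|_D$. Comparing areas gives
\begin{equation}\label{e:pack}
\#\{p\in\cL:Q(p)\le s\}\le C(1+s/q_*),
\end{equation}
and therefore
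\begin{equation}\label{e:sum}
\sum_{p\in\cL}Q(p)^je^{-tQ(p)/4}\le Ct^{-j}\qquad\text{if }tq_*\ge\tfrac12,\ 0\le j\le1.
\end{equation}
The homogenized kernel is $\bar\rho_t(z)=\sum_{p\in\cL}e^{-tQ(p)+ip\cdot z}$. We write $\bar d(t)=\|\bar\rho_t-1\|_1$, and note that $\btdis=(\ln2)/q_*$.

The Bloch space $\cH_k$ consists of the locally square integrable $f$ with $f(x+n)=e^{ik\cdot n}f(x)$ for $n\in\Z^2$. These spaces are invariant under $P_t$, and $L^2(\T^2_N)$ is their orthogonal sum over $k\in\cL/2\pi\Z^2$. The components of $\varphi$ are
\[
\varphi_k(x)=N^{-2}\sum_{n\in\Z^2/N\Z^2}e^{-ik\cdot n}\varphi(x+n).
\]
The map $\varphi\mapsto P_t\varphi_k$ has kernel $K^k_t(x,y)=\sum_{n\in\Z^2}e^{ik\cdot n}\Gamma_t(x,y+n)$ on $\T_N^2$. Define
\[
\Psi(k)=\inf\{\|Lf-i\lambda f\|_2:\lambda\in\R,\ f\in\cH_k\text{ smooth},\ \|f\|_2=1\}.
\]
Wei's theorem~\cite[Theorem 1.3]{Wei} says that an m-accretive operator $B$ on a Hilbert space satisfies $\|e^{-tB}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(B-i\lambda)f\|$ over real $\lambda$ and unit vectors $f$ in its domain. Smooth functions form a core for $L$, so
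\begin{equation}\label{e:wei}
\|P_t\|_{\cH_k}\le e^{\pi/2-t\Psi(k)}.
\end{equation}

\subsection{The lemmas}
Set $\nu=1$ if $b$ is odd, and $\nu=1/2$ otherwise.

\begin{lemma}[Long waves]\label{l:low}
There are an absolute $q_0\in(0,1)$ and an $\R^2$-valued function $Z(x,y)$, with $Z(x,y+n)=Z(x,y)-n$ for $n\in\Z^2$, such that for $Q(p)\le q_0$ and $t\ge1$,
\begin{gather}
\bigl|\|P_t\|_{\cH_p}-e^{-tQ(p)}\bigr|\le C/t,\label{e:lownorm}\\
\sup_x\bigl\|K_t^p(x,\cdot)-e^{-tQ(p)+ip\cdot Z(x,\cdot)}\bigr\|_1\le CQ(p)^\nu e^{-tQ(p)/2}+C2^{-t}.\label{e:lowker}
\end{gather}
\end{lemma}

\begin{lemma}[Decay rates]\label{l:decay}
For every $k$ we have $\Psi(k)\ge c\min\{1,q(k)\}$.
\end{lemma}

\begin{lemma}[Number of slow waves]\label{l:count}
There is an absolute $c_1>0$ such that
\[
\#\{k\in\cL/2\pi\Z^2:\Psi(k)<M\}\le Te^{CM}\qquad\text{for }1\le M\le c_1\gamma^{1/3}.
\]
\end{lemma}

\begin{lemma}[Spreading]\label{l:spread}
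For bounded $\varphi$ on $\T_N^2$ and $t\ge0$,
\[
\|P_t\varphi\|_\infty\le Ce^{-ct}\|\varphi\|_\infty+C\gamma^2T\|\varphi\|_1 .
\]
\end{lemma}

\begin{lemma}[Homogenized mixing]\label{l:hom}
We have $\ln2\le q_*\btmix\le C$. For each $R$ there is $c_R>0$, depending only on $R$, such that $\bar d'(t)\le-c_Rq_*$ when $\frac12\le tq_*\le R$.
\end{lemma}

\begin{lemma}[Effective diffusivity]\label{l:deff}
For the flows in Corollary~\ref{c:cell}, we have $Q(p)\asymp(1+\sqrt{A/\kappa})|p|^2$, with constants that depend only on $H$ and $\xi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Call $k$ \emph{low} if $q(k)\le q_0$. Since $|p|^2\le Q(p)$, each low class contains exactly one $p$ with $Q(p)\le q_0$.

\emph{Step 1: The dissipation time.}
If $k$ is not low, then $\|P_t\|_{\cH_k}\le Ce^{-ct}$ by Lemma~\ref{l:decay} and~\eqref{e:wei}. The same bound holds on the mean-zero part of $\cH_0$. Using~\eqref{e:lownorm} for the other classes, we find that for $t\ge1$ the norm of $P_t$ on mean-zero functions is $e^{-tq_*}+O(1/t)$.

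Take $t=\btdis\pm C_1$ with $C_1$ large. If $1/q_*$ exceeds a large constant $C_2$, the norm is $\frac12e^{\mp C_1q_*}+O(q_*)$, and these two values lie on opposite sides of $1/2$. If $1/q_*\le C_2$, the same estimate bounds $\tdis$ by a constant, and $\btdis\le C_2$. In both cases $|\tdis-\btdis|\le C$.

\emph{Step 2: Only low waves matter in total variation.}
Assume that $tq_*\ge1/2$ and that $t$ exceeds a large constant. Then $T\le3t$. Let $M_1=\lfloor c_1\gamma^{1/3}\rfloor$. Among the classes that are not low, call $k$ \emph{middle} if $\Psi(k)<M_1$, and \emph{high} otherwise. Given $|\varphi|\le1$, write $\varphi=\varphi_{\rm low}+\varphi_{\rm mid}+\varphi_{\rm high}$ accordingly. Note that $|\varphi_k|\le1$ for each $k$.

Let $s\in\{t/2,t\}$. By~\eqref{e:lowker}, \eqref{e:pack} and~\eqref{e:sum},
\[
\|P_s\varphi_{\rm low}\|_\infty\le C+CT2^{-s}\le C.
\]
Since $|P_1f|\le P_1|f|$, the bounds~\eqref{e:nash} and~\eqref{e:wei} give $\|P_s\varphi_k\|_\infty\le Ce^{-(s-1)\Psi(k)}$. Lemmas~\ref{l:decay} and~\ref{l:count} then give
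\[
\|P_s\varphi_{\rm mid}\|_\infty\le CT\sum_{M=1}^{M_1}e^{CM-(s-1)\max\{c,M-1\}}\le Ce^{-ct}.
\]
By subtraction, $\|P_{t/2}\varphi_{\rm high}\|_\infty\le C$. For high $k$ we have $\Psi(k)\ge\max\{c,M_1\}\ge c\gamma^{1/3}$, so orthogonality gives $\|P_{t/2}\varphi_{\rm high}\|_2\le Ce^{-c\gamma^{1/3}t}$. Apply Lemma~\ref{l:spread} to $P_{t/2}\varphi_{\rm high}$:
\[
\|P_t\varphi_{\rm high}\|_\infty\le Ce^{-ct}+C\gamma^2te^{-c\gamma^{1/3}t}\le Ce^{-ct}.
\]
Taking the supremum over $\varphi$, we conclude that
\begin{equation}\label{e:onlylow}
\sup_x\Bigl\|\rho_t(x,\cdot)-\sum_{p\in\cL,\ Q(p)\le q_0}K^p_t(x,\cdot)\Bigr\|_1\le Ce^{-ct}.
\end{equation}

\emph{Step 3: Comparison with the homogenized kernel.}
By~\eqref{e:sum}, the terms of $\bar\rho_t$ with $Q(p)>q_0$ sum to $O(e^{-ct})$. Summing~\eqref{e:lowker} and using~\eqref{e:onlylow}, we get
\[
\sup_x\|\rho_t(x,\cdot)-\bar\rho_t(Z(x,\cdot))\|_1\le Ct^{-\nu}.
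\]
Next,
\[
\|\bar\rho_t(Z(x,\cdot))-1\|_1=\int_Y\Theta(Z(x,y))\,dy,\qquad
\Theta(z)=N^{-2}\!\!\sum_{n\in\Z^2/N\Z^2}\!\!|\bar\rho_t(z-n)-1|.
\]
The function $\Theta$ is periodic and has mean $\bar d(t)$. By~\eqref{e:sum} we have $|\nabla^2\bar\rho_t|\le C/t$, so $\Theta(z+y)+\Theta(z-y)\ge2\Theta(z)-C|y|^2/t$. Taking $z$ to be a maximum point shows that $\osc\Theta\le C/t$. Hence
\begin{equation}\label{e:d}
|d(t)-\bar d(t)|\le Ct^{-\nu}.
\end{equation}

\emph{Step 4: The mixing time.}
Take $t=\btmix\pm C_1\btmix^{\,1-\nu}$ with $C_1$ large. If $\btmix$ exceeds a large constant $C_2$, both times lie in $[1/(2q_*),2\btmix]$. Lemma~\ref{l:hom} and~\eqref{e:d} show that the two values of $d$ lie on opposite sides of $1/2$. If $\btmix\le C_2$, then~\eqref{e:d} at a large constant time gives $\tmix\le C$. Since $d$ is nonincreasing, in both cases
\[
|\tmix-\btmix|\le C(1+\btmix^{\,1-\nu}).
\]
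This implies $|\sqrt{\tmix}-\sqrt{\btmix}|\le C$, and $|\tmix-\btmix|\le C$ when $\nu=1$. Restoring the units proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:profile} and~\ref{c:cell}]
We recall an argument from~\cite{CKRZ}. Suppose $h$ has mean zero, $\|h\|_2=1$ and $b\cdot\nabla h=0$. Then $\frac d{dt}\langle P_th,h\rangle=-\langle\nabla P_th,\nabla h\rangle$ and $\int_0^\infty\|\nabla P_th\|_2^2\,dt\le\frac12$. Thus $\|P_th\|_2\ge1-\sqrt{t/2}\,\|\nabla h\|_2$, and
\begin{equation}\label{e:firstint}
\tdis\ge\frac1{2\|\nabla h\|_2^2}.
\end{equation}
Apply this to $\psi$, centered and normalized. In the original units it gives $\tdis\ge c_\psi\eps^2/\kappa$. Theorem~\ref{t:main} gives $\tdis\ge\btdis-C\eps^2/\kappa$, and a suitable convex combination of the two is the lower bound in Corollary~\ref{c:profile}. The upper bound follows from~\eqref{e:main} and Lemma~\ref{l:hom}. Corollary~\ref{c:cell} now follows from Lemma~\ref{l:deff}.
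\end{proof}

\begin{remark}\label{r:3d}
In $\T^3$ take three disjoint tubes of small radius $r$, parallel to the three axes. Let $V_j\not\equiv0$ be smooth, of mean zero, independent of $x_j$, and supported in the $j$th tube. Let $b=A\sum_jV_je_j$. Testing the cell problem with $V_j$ gives $A|p_j|\|V_j\|_2^2\le|p|_D\|\nabla V_j\|_2$. So $\btdis\to0$ as $A\to\infty$.

On the other hand, there is a periodic $\zeta$ that vanishes on the tubes, with $\|\zeta\|_2=1$ and $\|\nabla\zeta\|_2^2\le C/\ln(1/r)$. For $N\ge2$, the bound~\eqref{e:firstint} with $h=\zeta e^{2\pi ix_1/N}$ gives $\tdis\ge c\min\{N^2,\ln(1/r)\}$ for every $A$. Thus Theorem~\ref{t:main} fails in dimension three.
\end{remark}

\section{Flow Independent Bounds on the Correctors}\label{s:corr}

The first lemma rests on the classical fact that, in the plane, the Dirichlet energy controls the oscillation of a function that obeys the maximum principle. For other uses of this fact with divergence free drifts, see~\cite{SSSZ,Zlatos}. Write $V^p_t=\int_0^t|\nabla\Phi_p(X_s)|^2\,ds$.

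\begin{lemma}\label{l:corr}
We have $\|\chi_p\|_\infty\le C|p|_D$, and $|\E^xV_t^p-tQ(p)|\le CQ(p)$ for all $x,t$.
\end{lemma}

\begin{proof}
Assume $Q(p)=1$. Let $w$ be smooth with periodic gradient. Averaging over concentric squares gives a square $S$, with $Y\subset S\subset[-1,2]^2$, such that $\osc_{\partial S}w\le C\|\nabla w\|_2$. For $w=\Phi_p$, the maximum principle gives $\osc_Y\Phi_p\le C$. Since $|p|\le1$, the first claim follows.

Now let $w$ be a periodic solution of $-Lw=|\nabla\Phi_p|^2-1$, and let $\tau$ be the exit time from the corresponding square $S$. By~\eqref{e:nash} and the Markov property, $\E^x\tau\le C$. Also $2\E^xV^p_\tau=\E^x(\Phi_p(X_\tau)-\Phi_p(x))^2\le C$. From $w(x)=\E^x[w(X_\tau)+V^p_\tau-\tau]$ we obtain
\[
\osc w\le C\|\nabla w\|_2+C.
\]
On the other hand, $\|\nabla w\|_2^2=\int_Yw(|\nabla\Phi_p|^2-1)\le\osc w$. Hence $\osc w\le C$. This finishes the proof, because $\E^xV^p_t-t=w(x)-P_tw(x)$.
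\end{proof}

\begin{lemma}\label{l:test}
If $\theta$ is real and smooth, and $\theta-p\cdot x$ is periodic, then
\[
Q(p)\le C\bigl(\|\nabla\theta\|_2^2+\|L\theta\|_1^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi_p^*$ be the corrector of $L^*=\Delta-b\cdot\nabla$, so that $L^*\chi_p^*=p\cdot b=-L\chi_p$. Then
\[
\|\nabla\chi_p\|_2^2=\int_Y\chi_pL^*\chi_p^*=\int_Y\chi_p^*L\chi_p=\|\nabla\chi_p^*\|_2^2.
\]
So $b$ and $-b$ have the same form $Q$, and Lemma~\ref{l:corr} gives $\|\chi_p^*\|_\infty\le C|p|_D$. We claim that
\[
Q(p)=\int_Y\nabla\Phi_p\cdot\nabla\theta+\frac12\int_Y(\chi_p-\chi_p^*)L\theta .
\]
This holds for $\theta=\Phi_p$. Since $L^*(\chi_p-\chi^*_p)=2\Delta\chi_p$, adding a periodic function to $\theta$ does not change the right side. The claim follows, and gives $Q(p)\le C|p|_D(\|\nabla\theta\|_2+\|L\theta\|_1)$.
\end{proof}

The process $\cM_t=\Phi(X_t)-\Phi(X_0)$ is a martingale, and $\langle p\cdot\cM\rangle_t=2V_t^p$.

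\begin{lemma}\label{l:mart}
\textup{(a)} If $|p|_D\le c$ and $t\le1$, then $\E^xe^{p\cdot\cM_t}\le2$.

\textup{(b)} We have $\E^x|X_t-x|_*^2\le C(1+t)$.

\textup{(c)} Along any sequence of drifts, starting points $x$, and scales $r\to\infty$, the processes $r^{-1}D^{-1/2}(X_{r^2s}-x)$, $0\le s\le1$, converge in law to $\sqrt2\,W$.
\end{lemma}

\begin{proof}
For small $|p|_D$, Lemma~\ref{l:corr} gives $\sup_x\E^x[4V_1^p]\le1/2$. Expanding the exponential and using the Markov property (Khasminskii's lemma), we get $\E^xe^{4V_1^p}\le2$. The Cauchy--Schwarz inequality, applied with the exponential martingale of $2p\cdot\cM$, gives $(\E^xe^{p\cdot\cM_t})^2\le\E^xe^{4V_t^p}$. This proves (a).

Lemma~\ref{l:corr} also gives $|X_t-X_0-\cM_t|_*\le C$, and (b) follows. For $Q(p)=1$, the Markov property yields
\[
\E^x(V^p_t)^2\le2\,\E^x\!\int_0^t(t-s+C)\,dV^p_s\le t^2+C(1+t).
\]
Hence $\E^x(V_t^p-t)^2\le C(1+t)$. By polarization, the bracket of $r^{-1}D^{-1/2}\cM_{r^2s}$ converges in probability to $2sI$. Continuous martingales starting at zero with this property converge in law to $\sqrt2\,W$, by~\cite[Theorem 7.1.4]{EK}. This proves (c).
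\end{proof}

\section{Long Waves (Proof of Lemma~\ref{l:low})}\label{s:low}

We use the spectral method of Nagaev and Guivarc'h (see~\cite{HH}). Twisting by $\cM$ instead of $X$ makes all the constants independent of the flow.

\begin{proof}[Proof of Lemma~\ref{l:low}]
On periodic functions define the semigroup
\[
\cT^p_t\varphi(x)=\E^x\bigl[e^{ip\cdot\cM_t}\varphi(X_t)\bigr],\qquad p\in\mathbb C^2 .
\]
For real $p$ we have $P_t(e^{i\Phi_p}\varphi)=e^{i\Phi_p}\cT_t^p\varphi$. So $\|P_t\|_{\cH_p}=\|\cT_t^p\|_{L^2\to L^2}$, and $K_t^p(x,y)$ is $e^{ip\cdot(\Phi(x)-\Phi(y))}$ times the kernel of $\cT^p_t$ on $\T^2$.

For complex $p$ with $|p|_D\le c$ and for $t\le1$, Lemma~\ref{l:mart}(a) gives $|\cT^p_t\varphi|^2\le2P_t|\varphi|^2$. On this ball, therefore, $\cT_t^p\colon L^2\to L^2$ and $\cT_1^p\colon L^2\to L^\infty$ are holomorphic in $p$ and bounded by absolute constants. Cauchy's estimates in the variable $D^{1/2}p$ bound their derivatives in the same way.

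Let $\Pi_0$ be the projection onto constants. Then $\|\cT_1^0-\Pi_0\|_{L^2\to L^2}\le e^{-4\pi^2}$. After decreasing $c$, the resolvent of $\cT_1^p$ is uniformly bounded on $\{|z|\ge\frac12,\ |z-1|\ge\frac14\}$. Contour integration gives a holomorphic rank one spectral projection $\Pi_p$, with eigenvalue $e^{\Lambda(p)}$ and $\Lambda(0)=0$, such that $\|(\cT_1^p)^n(1-\Pi_p)\|\le C2^{-n}$.

Each $\cT_t^p$ commutes with $\Pi_p$, so it acts on the range of $\Pi_p$ as a scalar. This scalar is multiplicative in $t$ and close to $1$ for $t\le1$, so it equals $e^{t\Lambda(p)}$. Consequently
\begin{equation}\label{e:spec}
\|\cT_t^p-e^{t\Lambda(p)}\Pi_p\|_{L^2\to L^\infty}\le C2^{-t},\qquad t\ge1 .
\end{equation}
Moreover, $\Pi_p=e^{-\Lambda(p)}\cT_1^p\Pi_p$ is bounded and holomorphic as a map $L^2\to L^\infty$.

For imaginary $p$ the operators $\cT^p_t$ are real. The Taylor coefficients of degree $j$ of $\Pi_p$ and $\Lambda(p)$ are therefore $i^j$ times real ones. Thus for real $p$ the kernel of $\Pi_p$ is $1+ip\cdot a(x,y)+r_p(x,y)$, where $a$ is real and periodic, and
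\[
\sup_x\|p\cdot a(x,\cdot)\|_2\le C|p|_D,\qquad\sup_x\|r_p(x,\cdot)\|_2\le CQ(p).
\]
This kernel differs from $e^{ip\cdot a(x,y)}$ by at most $CQ(p)$ in $L^1(dy)$. The norm of a rank one operator is the $L^2$ norm of its kernel, and $|1+ip\cdot a|^2=1+(p\cdot a)^2$. Hence $\|\Pi_p\|_{L^2\to L^2}=1+O(Q(p))$.

For fixed $t$, stationarity gives $\int_Y\cT_t^p1=1-tQ(p)+o(|p|^2)$. Compare the Taylor coefficients of degrees one and two with those given by~\eqref{e:spec}, and let $t\to\infty$. We find that $\Lambda$ has no linear term and has quadratic term $-Q$. Its cubic term is imaginary for real $p$. If $b$ is odd, then so is $\Phi$, and the reflection $x\mapsto-x$ conjugates $\cT^p_t$ to $\cT_t^{-p}$. In that case $\Lambda$ is even. So for real $p$,
\[
|\operatorname{Re}\Lambda(p)+Q(p)|\le CQ(p)^2,\qquad|\Lambda(p)+Q(p)|\le CQ(p)^{1+\nu}.
\]
If $Q=Q(p)\le q_0$ with $q_0$ small, it follows that
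\[
\bigl||e^{t\Lambda}|-e^{-tQ}\bigr|\le CQe^{-tQ/2},\qquad|e^{t\Lambda}-e^{-tQ}|\le CQ^\nu e^{-tQ/2}.
\]
Since $Qe^{-tQ/2}\le C/t$, these bounds and~\eqref{e:spec} prove the lemma with $Z(x,y)=\Phi(x)-\Phi(y)+a(x,y)$.
\end{proof}

\section{Slowly Decaying Waves (Proofs of Lemmas~\ref{l:decay} and~\ref{l:count})}\label{s:count}

Both proofs use the following lemma. The function $f$ in it may vanish inside the square.

\begin{lemma}\label{l:phase}
There is an absolute $\eta_0\in(0,\frac14)$ with the following property. Let $f\in\cH_k$ be smooth, let $\lambda\in\R$, and put $\mathcal E=\|\nabla f\|_2^2+\|Lf-i\lambda f\|_1$. Suppose that some translate $S$ of $Y$ satisfies
\[
\sup_{\partial S}|f-1|\le\eta_0,\qquad\int_S|f-1|\le\eta_0 .
\]
Then $q(k)\le C(\mathcal E+\mathcal E^2)$.
\end{lemma}

\begin{proof}
Fix a real $F\in C_c^\infty(\mathbb C)$ that equals the principal argument on $\{|z-1|\le\frac12\}$. If $x$ and $x+e_j$ both lie on $\partial S$, then $p_j=F(f(x+e_j))-F(f(x))$ belongs to $(-\pi,\pi)\cap(k_j+2\pi\Z)$. So $p_j$ does not depend on $x$. The formula
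\[
\theta(x+n)=F(f(x))+p\cdot n,\qquad x\in S,\ n\in\Z^2,
\]
therefore defines a continuous function. Near $\partial S+\Z^2$ it is a branch of $\arg f$, so $\theta$ is smooth. Clearly $\|\nabla\theta\|_2^2\le C\mathcal E$.

By the chain rule, on $S$ we have
\[
L\theta=\lambda J(f)+r,\qquad J(z)=DF(z)[iz],\qquad\int_S|r|\le C\mathcal E .
\]
The function $J$ is Lipschitz and $J(1)=1$. So $\int_SJ(f)\ge1/2$ if $\eta_0$ is small. Since $b$ has mean zero, $\int_SL\theta=p\cdot\int_Yb=0$. Hence $|\lambda|\le C\mathcal E$, and $\|L\theta\|_1\le C\mathcal E$. Now apply Lemma~\ref{l:test}.
\end{proof}

Write $S_s=(s,s)+Y$ for $0\le s\le1$. If $f\in\cH_k$, $\|f\|_2=1$ and $g=Lf-i\lambda f$, then
\begin{equation}\label{e:energy}
\|\nabla f\|_2^2=-\operatorname{Re}\langle g,f\rangle\le\|g\|_2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:decay}]
Let $f,g$ be as in~\eqref{e:energy}, and suppose that $\delta=\|g\|_2$ is less than a small constant. We must show that $q(k)\le C\delta$. By the Poincar\'e inequality there is a constant $a$ with $\|f-a\|_{H^1([0,2]^2)}\le C\sqrt\delta$. In particular $|a|\ge1/2$. By Fubini's theorem, some $s$ satisfies $\|f-a\|_{H^1(\partial S_s)}\le C\sqrt\delta$, and so $\sup_{\partial S_s}|f-a|\le C\sqrt\delta$. Lemma~\ref{l:phase} applies to $f/a$ with $\mathcal E\le C\delta$.
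\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:count}]
For each $k$ with $\Psi(k)<M$, choose a smooth $f_k\in\cH_k$ and $\lambda_k\in\R$ such that $\|f_k\|_2=1$ and $g_k=Lf_k-i\lambda_kf_k$ satisfies $\|g_k\|_2\le M$. Then $\|\nabla f_k\|_2^2\le M$. Let $\eta$ be a small absolute multiple of $\eta_0$.

\emph{Step 1: The modulus is nearly constant.}
Duhamel's formula gives
\[
|f_k|\le P_t|f_k|+\int_0^tP_s|g_k|\,ds .
\]
Taking $t=1$ and using~\eqref{e:nash}, we get $\|f_k\|_\infty\le CM$. Next, average over $t\in[0,t_0]$, where $t_0=(M\gamma)^{-1/2}$. With $m=\|f_k\|_1$,
\[
\int_0^{t_0}P_t(|f_k|-m)\,dt=(P_{t_0}-1)L^{-1}(|f_k|-m),
\]
and this has $L^2$ norm at most $2/\gamma$. Thus $1\le m+2/(\gamma t_0)+t_0M=m+3\sqrt{M/\gamma}$. So $w_k=|f_k|-1$ satisfies
\[
\|w_k\|_2^2=2-2m\le6\sqrt{M/\gamma}.
\]
On a horizontal or vertical line, the maximum of $w_k^2$ is at most the integral of $w_k^2+2|w_k||\nabla f_k|$ over a period. Hence
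\[
\int_0^1\sup_{\partial S_s}w_k^2\,ds\le C(M^3/\gamma)^{1/4}\le Cc_1^{3/4}.
\]
Choose $c_1$ small in terms of $\eta$. Then $\|w_k\|_2\le\eta$, and the set of $s$ for which
\begin{equation}\label{e:good}
\sup_{\partial S_s}|w_k|\le\eta,\qquad\int_{\partial S_s}|\nabla f_k|^2\le CM
\end{equation}
has measure at least $1/2$. So a single square $S=S_s$ satisfies~\eqref{e:good} for at least half of the classes $k$. We discard the others.

\emph{Step 2: Pigeonholing.}
By~\eqref{e:good}, we can divide $\partial S$ into at most $CM$ equal arcs on each of which every $f_k$ oscillates by at most $\eta$. Record one value of $f_k$ on each arc, to precision $\eta$. There are at most $e^{CM}$ possible records.

By the Poincar\'e inequality, we can also divide $S$ into at most $CM$ equal squares so that every $f_k$ is within $\eta$, in $L^2(S)$, of its piecewise average. These averages lie in the unit ball of a space of dimension at most $CM$. That ball is covered by $e^{CM}$ balls of radius $\eta$.

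The classes therefore fall into at most $e^{CM}$ groups, such that within a group $f_k-f_{k'}$ has norm at most $C\eta$ in both $L^\infty(\partial S)$ and $L^2(S)$.

\emph{Step 3: Each group is small.}
Let $k,k'$ be in the same group, and put $f=f_k\overline{f_{k'}}\in\cH_{k-k'}$. Since
\[
f-1=(f_k-f_{k'})\overline{f_{k'}}+(|f_{k'}|^2-1),
\]
the hypotheses of Lemma~\ref{l:phase} hold when $\eta$ is small. We have $\|\nabla f\|_2^2\le CM^3$, and
\[
Lf-i(\lambda_k-\lambda_{k'})f=g_k\overline{f_{k'}}+f_k\overline{g_{k'}}+2\nabla f_k\cdot\nabla\overline{f_{k'}}
\]
has $L^1$ norm at most $4M$. Hence $q(k-k')\le CM^6$. By~\eqref{e:pack}, each group has at most $CM^6T$ members. This proves the lemma.
\end{proof}

\section{Traps and Barriers (Proof of Lemma~\ref{l:spread})}\label{s:spread}

\subsection{Spreading at a random time}
Let $G(y,z)=\int_0^\infty e^{-t}\Gamma_t(y,z)\,dt$.

\begin{lemma}\label{l:green}
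There are absolute constants $t_1\ge2$ and $R<R'$ such that the annulus $\mathcal A=\{z:R\le|z|_*\le R'\}$ has the following properties. For every $y$,
\begin{equation}\label{e:annulus}
\PP^y(X_t-y\in\mathcal A)\ge\tfrac12\qquad\text{if }t_1-1\le t\le t_1,
\end{equation}
and every $\varphi\ge0$ on $\T^2_N$, lifted to $\R^2$, satisfies
\begin{equation}\label{e:green}
\int_{y+\mathcal A}G(y,z)\varphi(z)\,dz\le CT\|\varphi\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a polygonal path from the origin that runs along each of the four segments $\{\pm2\}\times[-3,3]$ and $[-3,3]\times\{\pm2\}$. Any path at uniform distance less than $1/2$ from it separates the closed unit disc from $\{|x|\ge5\}$. These paths form an open set of positive Wiener measure. So Lemma~\ref{l:mart}(c) provides absolute $r,c>0$ such that, for every $x$, with $\PP^x$-probability at least $c$ the set $X_{[0,r^2]}$ separates $\{|\cdot-x|_*\le r\}$ from $\{|\cdot-x|_*\ge5r\}$.

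Let $R=6r$. Suppose that $|y-z|_*\ge R$ and $0<a<G(y,z)$. The function $G(\cdot,z)$ tends to zero at infinity, tends to infinity at $z$, and solves $LG=G$ elsewhere. By the maximum principle, the component of $\{G(\cdot,z)>a\}$ that contains $y$ also contains $z$. So there is a curve from $y$ to $z$ on which $G(\cdot,z)>a$.

If $|x-y|_*\le r$, the process started at $x$ hits this curve by time $r^2$ with probability at least $c$. The strong Markov property gives $G(x,z)\ge ce^{-r^2}a$. These points $x$ fill an area $\pi r^2\sqrt{\det D}$, while $\int G(x,z)\,dx=1$ by incompressibility. Therefore
\begin{equation}\label{e:Gpoint}
G(y,z)\le\frac C{\sqrt{\det D}}\qquad\text{if }|y-z|_*\ge R .
\end{equation}

By Lemma~\ref{l:mart}(c) we can choose $t_1$ so that $\PP^y(|X_t-y|_*<R)\le1/4$ for $t\ge t_1-1$. Lemma~\ref{l:mart}(b) then gives $R'$ for which~\eqref{e:annulus} holds. By~\eqref{e:Gpoint}, on $y+\mathcal A$ the function $G(y,\cdot)$ is at most a constant times the Gaussian $(4\pi\sqrt{\det D})^{-1}e^{-|\cdot-y|_*^2/4}$. The projection of this Gaussian to $\T_N^2$ has density $\bar\rho_1(\cdot-y)$, which is at most $CT$ by~\eqref{e:pack}. This proves~\eqref{e:green}.
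\end{proof}

\subsection{A dichotomy}
To use Lemma~\ref{l:green} at a fixed time, we need a region in which the particle waits. Set $\sigma=1/(32\gamma)$ and $\bar P=\sigma^{-1}\int_\sigma^{2\sigma}P_s\,ds$.

\begin{lemma}\label{l:trap}
At least one of the following holds.
\begin{enumerate}
\item[(i)] Some $p\in\Z^2\setminus\{0\}$ satisfies $Q(p)\le C\gamma^2$.
\item[(ii)] There are an open set $U\subset\R^2$, disjoint from its nonzero integer translates, and a compact set $B\subset U$, such that $|B|\ge c\sigma$ and $\bar P\one_U\ge1/16$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth real $h$ on $\T^2$ with mean zero, $\|h\|_2=1$ and $\|Lh\|_2\le2\gamma$. Then $\|\nabla h\|_2^2\le2\gamma$. Call an open subset of $\T^2$ \emph{trivial} if every loop in it is contractible in $\T^2$. Let
\[
m_+=\inf\{m:\{h>m\}\text{ is trivial}\},\qquad m_-=\sup\{m:\{h<m\}\text{ is trivial}\}.
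\]
Since loops are compact, $\{h>m_+\}$ and $\{h<m_-\}$ are trivial.

\emph{Case 1: $m_+-m_->1/2$.}
Choose $m_-<m_1<m_2<m_+$ with $m_2-m_1=1/2$. Each of $\{h<m_1\}$ and $\{h>m_2\}$ contains a noncontractible loop, and hence a simple one. These two disjoint curves cut the torus into two annuli. Let $V$ be one of them.

Let $\zeta$ be a smooth function that is $0$ on $(-\infty,m_1]$ and $1$ on $[m_2,\infty)$, with $|\zeta'|+|\zeta''|\le C$. Then $\one_V\zeta(h)$, taken modulo $1$, is a smooth map $\T^2\to\R/\Z$. It has degree $\pm1$ along a loop that crosses each annulus once. So it lifts to a function $\theta$ on $\R^2$ with $\theta-p\cdot x$ periodic, for some $p\in\Z^2\setminus\{0\}$. We have $\|\nabla\theta\|_2^2\le C\gamma$, and
\[
L\theta=\one_V\bigl(\zeta'(h)Lh+\zeta''(h)|\nabla h|^2\bigr)
\]
has $L^1$ norm at most $C\gamma$. Lemma~\ref{l:test} gives (i).

\emph{Case 2: $m_+-m_-\le1/2$.}
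Now $|h-m_+|\le(h-m_+)_++(m_--h)_++\frac12$, and $\|h-m_+\|_2\ge1$. Replacing $h$ by $-h$ if necessary, we may assume that $\|(h-m_+)_+\|_2\ge1/4$. Then some component $U$ of $\{h>m_+\}$ satisfies
\[
\|Lh\|_{L^2(U)}\le8\gamma\|h-m_+\|_{L^2(U)}.
\]
Being trivial, $U$ lifts homeomorphically to a subset of $\R^2$ that is disjoint from its translates. We denote the lift by $U$ as well.

On $\R^2$ put $w=a(h-m_+)\one_U$ and $g=a|Lh|\one_U$, with $a>0$ chosen so that $\|w\|_{L^2(\R^2)}=1$. It\^o's formula, stopped on leaving $U$, gives $w\le P_sw+\int_0^sP_rg\,dr$. Hence $\int wP_sw\ge1-8\gamma s\ge1/2$ for $s\le2\sigma$, and so $\int_U(\bar Pw)^2\ge1/4$.

Let $B'=\{x\in U:\bar P\one_U(x)\ge1/16\}$. Since $(\bar Pw)^2\le(\bar P\one_U)\bar P(w^2)$, the set $U\setminus B'$ contributes at most $1/16$ to the last integral. By~\eqref{e:nash} we have $(\bar Pw)^2\le C/\sigma$. Hence $|B'|\ge c\sigma$, and a compact subset of $B'$ with at least half its measure satisfies (ii).
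\end{proof}

\subsection{Spreading at a fixed time}

\begin{proof}[Proof of Lemma~\ref{l:spread}]
We may assume $\varphi\ge0$. It suffices to prove the Doeblin--Fortet type inequality
\begin{equation}\label{e:DF}
\|P_{t_0}\varphi\|_\infty\le\tfrac{63}{64}\|\varphi\|_\infty+C\gamma^2T\|\varphi\|_1
\end{equation}
for some absolute $t_0$. Indeed, $P_t$ contracts both norms, so the lemma follows by iteration.

In case (i) of Lemma~\ref{l:trap} we have $q_*\le C\gamma^2/N^2$, and so $N^2\le C\gamma^2T$. The sum of the $N^2$ integer translates of $\varphi$ is periodic and dominates $\varphi$. Thus~\eqref{e:nash} gives $\|P_1\varphi\|_\infty\le CN^2\|\varphi\|_1$, which implies~\eqref{e:DF}.

Assume (ii). For $x\in B$, write $P_{t_1}\varphi(x)$ as the integral of $\varphi(z)$ against the probability measure
\[
\sigma^{-1}\Gamma_s(x,y)\Gamma_{t_1-s}(y,z)\,ds\,dy\,dz,\qquad\sigma\le s\le2\sigma .
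\]
By (ii) and~\eqref{e:annulus}, the set $\{y\in U,\ z-y\in\mathcal A\}$ has mass at least $1/32$. On this set we use $\Gamma_s\le C/\sigma$ and integrate in $s$. Since $|U|\le1$, its contribution is at most
\[
C\sigma^{-2}e^{t_1}\int_U\int_{y+\mathcal A}G(y,z)\varphi(z)\,dz\,dy\le C\gamma^2T\|\varphi\|_1 .
\]
The same argument applies to the translates of $B$. So, with $\tilde B=B+\Z^2$,
\begin{equation}\label{e:onB}
P_{t_1}\varphi\le\tfrac{31}{32}\|\varphi\|_\infty+C\gamma^2T\|\varphi\|_1\qquad\text{on }\tilde B.
\end{equation}

We next show that $\tilde B$ is reached in bounded time, even though it may be very small. Let $\beta=|B|\in[c/\gamma,1]$ and $v=L^{-1}(\one_{\tilde B}-\beta)$. Then $\|v\|_2\le\sqrt\beta/\gamma$. For $t\ge1$, the bound~\eqref{e:nash} gives
\[
\Bigl|\int_0^tP_s\one_{\tilde B}\,ds-\beta t\Bigr|\le\beta+|P_tv-P_\beta v|\le\beta+\frac C\gamma\le C_0\beta
\]
everywhere, with $C_0\ge1$. Let $\tau$ be the hitting time of $\tilde B$. By the strong Markov property,
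\[
\beta(t-C_0)\le\PP^x(\tau\le t)\,\beta(t+C_0).
\]
So $\PP^x(\tau\le t_2)\ge1/2$ for every $x$, where $t_2=3C_0$. On the event $\{\tau\le t_2\}$, apply~\eqref{e:onB} at the point $X_\tau$ to the function $P_{t_2-\tau}\varphi$. This gives~\eqref{e:DF} with $t_0=t_1+t_2$.
\end{proof}

\section{The Homogenized Equation (Proofs of Lemmas~\ref{l:hom} and~\ref{l:deff})}\label{s:hom}

\begin{proof}[Proof of Lemma~\ref{l:hom}]
Fourier coefficients are bounded by the $L^1$ norm, so $\bar d(t)\ge e^{-tq_*}$. By~\eqref{e:sum}, $\bar d(t)\le Ce^{-tq_*/2}$ when $tq_*\ge1/2$. This proves the first claim.

For the second, choose a reduced basis of $\cL$, with coordinates $(m_2,m_3)$. In it, $tQ=\alpha m_2^2+2\beta m_2m_3+\alpha'm_3^2$ with $0\le2\beta\le\alpha\le\alpha'$ and $\alpha=tq_*$. Setting $m_1=-m_2-m_3$ gives Selling's form
\[
tQ=\sum_{j=1}^3s_jm_j^2,\qquad 0\le s_1\le s_2\le s_3,\qquad s_1+s_2=tq_*\in[\tfrac12,R].
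\]
In the dual coordinates, $\bar\rho_t-1$ becomes
\[
F_s(\theta)=\sum_{m\ne0,\ m_1+m_2+m_3=0}e^{-\sum_js_jm_j^2+im\cdot\theta},
\]
where $\theta\in(\R/2\pi\Z)^3$ is taken modulo the diagonal. If we allow $s_3=\infty$, the set of parameters is compact. Since $s_2\ge1/4$, the map $s\mapsto F_s$ is continuous into $C^2$.

We claim that each $F_s$ has a zero at which $\nabla F_s\ne0$. The sum $\sum_j(-1)^{m_j}$ equals $3$ if all the $m_j$ are even, and $-1$ otherwise. Hence
\[
\sum_{j=1}^3F_s(\pi e_j)=\sum_{m\ne0}\bigl(4e^{-4tQ(m)}-e^{-tQ(m)}\bigr)<0,
\]
because $tQ(m)\ge1/2$ and $e^{3/2}>4$. So $F_s(\pi e_j)<0<F_s(0)$ for some $j$.

Let $\vartheta_a(r)=\sum_ne^{-an^2+inr}$, and let $k,l$ be the other two indices. Then $1+F_s(re_j)$ is the normalized convolution $\vartheta_{s_j}*(\vartheta_{s_k}\vartheta_{s_l})(r)$. For $0<a<\infty$, Jacobi's product formula gives $\vartheta_a>0$ and $\vartheta_a'<0$ on $(0,\pi)$. Also $\vartheta_0$ is a point mass and $\vartheta_\infty=1$. Under the heat flow, an even function that is nonincreasing on $(0,\pi)$ is either constant or acquires a strictly negative derivative there, by the strong maximum principle. Our convolution is not constant, so in every case its derivative is negative on $(0,\pi)$. This proves the claim.

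The zero set of the analytic function $F_s$ is null, and $t\partial_t\bar\rho_t=\sum_js_j\partial_j^2F_s$. Differentiate $\bar d$, approximate the sign function, and integrate by parts. With $d\theta$ the normalized measure, we get
\[
-t\bar d'(t)=\lim_{\eta\to0}\frac1\eta\int_{\{|F_s|<\eta\}}\sum_js_j(\partial_jF_s)^2\,d\theta
\ge c\liminf_{\eta\to0}\frac1\eta\int_{\{|F_s|<\eta\}}|\nabla F_s|^2\,d\theta .
\]
Here we used $s_2,s_3\ge1/4$ and $\sum_j\partial_jF_s=0$. Apply the coarea formula near the zero found above. It shows that the last expression has a positive lower bound in a neighborhood of each parameter $s$. Compactness finishes the proof.
\end{proof}

The last lemma is the classical boundary layer law. We include a proof in order to cover the cutoff. The test functions are of the kind used in~\cite{FP,Heinze}.

\begin{proof}[Proof of Lemma~\ref{l:deff}]
Here constants may depend on $H$ and $\xi$. For bounded $A/\kappa$, use $Q(p)\ge|p|^2$ and Lemma~\ref{l:test} with $\theta=p\cdot x$. We may therefore assume that $\delta=\sqrt{\kappa/(2A)}$ is small. Then $b=\delta^{-2}\nabla^\perp H$ on $\mathcal B=\{|H|<\delta\}$.

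For $j=1,2$, fix a smooth $g_j$ such that $g_j-x_j$ is periodic and $\nabla g_j=0$ near the critical points in $\{H=0\}$. On each component of $\{H\ne0\}$, let $\tilde g_j$ be $g_j$ minus its mean over that component. Then $\tilde g_j$ is bounded and periodic. Integration by parts and the coarea formula give, respectively,
\[
\int_{\mathcal B\cap Y}|\nabla H|^2\le\delta\|\Delta H\|_1,\qquad\int_{\mathcal B\cap Y}|\nabla g_j|^2\le C\delta .
\]
Consequently $\|\nabla(\tilde g_j\zeta(H/\delta))\|_2^2\le C/\delta$ for any fixed smooth $\zeta$ that vanishes near $0$ and is constant outside $(-1,1)$.

For the upper bound, fix $E\in C_c^\infty(-1,1)$ with $E'=1$ near $0$. Put $\theta=g_j-\tilde g_j(1-E'(H/\delta))$. Then
\[
b\cdot\nabla\theta=\nabla\cdot J,\qquad J=-\delta^{-1}E(H/\delta)\nabla^\perp g_j,
\]
and $\|\nabla\theta\|_2^2+\|J\|_2^2\le C/\delta$. Testing $L\Phi_{e_j}=0$ with $\Phi_{e_j}-\theta$ gives $\|\nabla(\Phi_{e_j}-\theta)\|_2\le\|\nabla\theta+J\|_2$. Hence $Q(e_j)\le C/\delta$.

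For the lower bound, fix instead a smooth $E$ that is $0$ near $0$ and $1$ outside $(-1,1)$. Test $L\Phi_p=0$ with $w=\tilde g_jE'(H/\delta)$:
\[
\delta\int_Y\nabla w\cdot\nabla\Phi_p=\int_Y\tilde g_j\nabla^\perp[E(H/\delta)]\cdot\nabla\Phi_p=-\int_YE(H/\delta)\nabla^\perp g_j\cdot\nabla\Phi_p .
\]
The left side is $O(\sqrt\delta\,|p|_D)$. Replacing $E(H/\delta)$ by $1$ on the right costs the same amount, and the integral then equals $e_j^\perp\cdot p$. Thus $|p|\le C\sqrt\delta\,|p|_D$, as required.
\end{proof}

\end{document}
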